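# The sharp constant for self-assembling squares at temperature 1 in two layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furcy, Micka and Summers proved that an $N\times N$ square self-assembles at temperature 1, in two layers of $\mathbb Z^3$, from $O(\log N/\log\log N)$ tile types. We determine the leading constant and the second-order term. For almost all $N$, the minimum number of tile types is
$$\frac{\log N}{3\,(\log\log N-\log\log\log N+O(1))}.$$
The upper bound holds for every large $N$, with a directed system that fills the solid $N\times N\times2$ slab. The lower bound holds even for systems that are not directed.

## 1. Introduction

### The model

Logarithms are base 2. We use the three-dimensional abstract Tile Assembly Model at temperature 1. A *tile type* is a non-rotatable unit cube with a glue, possibly null, on each face. A *system* is a finite set of types together with a single seed tile. A tile may be added at an empty site of $\mathbb Z^3$ if one of its non-null glues matches the abutting glue of a neighbour.

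Assemblies obtained from the seed in this way, including limits, are *producible*. A producible assembly is *terminal* if no tile can be added. Every producible assembly extends to a terminal one. A system is *directed* if it has exactly one terminal assembly.

As in [6], an *$N$-square* is a translate of a set $X$ with
$$\{0,\dots,N-1\}^2\times\{0\}\subseteq X\subseteq\{0,\dots,N-1\}^2\times\{0,1\}.$$
We consider the least number of tile types in three settings:

- $K(N)$: the system is directed and produces an $N$-square. This is $K^1_{3DSA}(N)$ of [6].
- $K^+(N)$: the system is directed and produces the solid $N\times N\times 2$ slab.
- $K^-(N)$: every terminal assembly is an $N$-square, but the system need not be directed.

Clearly $K^-(N)\le K(N)\le K^+(N)$.

### Previous results

Rothemund and Winfree [9] proved the lower bound $\Omega(\log N/\log\log N)$ for almost all $N$, by an argument that also applies in 3D. Adleman, Cheng, Goel and Huang [1] matched its order at temperature 2 in the plane. At temperature 1, Cook, Fu and Schweller [4] proved $K(N)=O(\log N)$. Furcy, Micka and Summers [6] improved this to
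$$K(N)=O(\log N/\log\log N).$$

Later work in this model treats scaled shapes [7] and thin rectangles [8]. The latter paper records $\Theta(\log N/\log\log N)$ as the state of the art for squares. Smaller bounds, such as that of [11], concern other models. To my knowledge, matching constants have not been obtained, and it was not known that a leading constant exists.

### New results

For large $N$ put
$$F_c(N)=\frac{\log N}{3\,(\log\log N-\log\log\log N+c)}.$$

**Theorem 1.**

(a) $K^+(N)\le F_{-7}(N)$ for all sufficiently large $N$.

(b) $K^-(N)>F_3(N)$ for all but $O\big(X^{1-1/(5\log\log X)}\big)$ of the integers $N\le X$.

Consequently, on a set of integers of density 1, each of $K^-(N)$, $K(N)$ and $K^+(N)$ equals
$$\frac13\cdot\frac{\log N}{\log\log N}\left(1+\frac{\log\log\log N+O(1)}{\log\log N}\right).$$

The construction also adapts to compressible $N$. Fix a standard optimal universal one-tape Turing machine, for which some fixed prefix means "print the rest of the input" and runs in polynomial time. Let $C(N)$ be the length of a shortest program for $N$. Let $C^*(N)$ be the length of a shortest program that outputs $N$ within $\sqrt N$ steps.

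**Theorem 2.** For every sufficiently large $N$, if $t$ is any of $K^-(N)$, $K(N)$, $K^+(N)$, then
$$C(N)-O(t)\ \le\ 3t\log t\ \le\ C^*(N)+O(t).$$

### Method and credit

In two layers a tile has five usable faces. Connecting all types to the seed consumes two faces per type on average. The other three can each name one of about $t$ glues. So $t$ types hold at most about $3t\log t$ bits.

To attain this, we store 30 arbitrary permutations of an $m$-element set in $10m+O(1)$ types, whose glues point to one another. In open space these tiles would grow uncontrollably. We let them grow only inside tunnels of width one, which are built in advance. The shape of a tunnel poses a question about the permutations, and the tile that emerges answers it. A controller with $O(\log m)$ types builds the tunnels, recovers $N$, and completes the square.

Reading a bit by blocking one of two paths is due to Cook, Fu and Schweller [4]. Selecting stored data by blocking appears in [6]. Storing many bits per type goes back to [1, 10]; see also [5]. Our lower bound refines the counting argument of [9]. Storing data in the targets of transitions has an analogue for Turing machines in work of Chaitin [3] and of Ben-Amram and Petersen [2]. The proofs below do not rely on any earlier tile construction.

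## 2. Counting systems

**Lemma 3.** At most $t\,2^{7t}(4t+2)^{3t+2}$ integers $N$ satisfy $K^-(N)\le t$. Each of them has $C(N)\le 3t\log t+O(t)$.

*Proof.* Take a system $T$ with at most $t$ types, all of whose terminal assemblies are $N$-squares. Regard glues on different axes as different. A *partner* of a non-null face is a type with the same glue on the opposite face.

Delete the types that occur in no producible assembly. Then make null every face that has no partner. Neither step changes the terminal shapes. Now every type has a null top face or a null bottom face. Otherwise a terminal assembly containing it would have tiles both above and below it, and would occupy three layers.

Build a subset $T'$, with a rooted tree on it, as follows. Start with the seed type. While some non-null face of a member of $T'$ has no partner in $T'$, add one partner, as the child through that face.

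At the end, every non-null face in $T'$ has a partner in $T'$. A terminal assembly of $T'$ therefore has no exposed non-null face, so it is also terminal for $T$. Hence $N$ can be computed from $T'$ by running it in any order until it stops.

Let $h=|T'|$. Once a glue has been used for a tree edge, it occurs in $T'$ on both opposite faces, so it is never used for another edge. Thus the $h-1$ edges have distinct glues and occupy $2(h-1)$ distinct faces. Up to renaming glues, $T'$ is determined by the following data.

1. The set of child directions of each type, listed in preorder. There are at most $2^{6h}$ choices. This determines the tree, and we name its glues $1,\dots,h-1$.
2. One null vertical face for each type. There are at most $2^h$ choices.
3. The glues on the remaining $5h-2(h-1)=3h+2$ faces. Each is null, a tree glue, or one of at most $3h+2$ other glues. There are at most $(4h+2)^{3h+2}$ choices.

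Summing over $h\le t$ gives the count. The same data form an effective description of $N$ of length $3t\log t+O(t)$. ∎

## 3. Pointers and tunnels

From now on, sites lie in $\mathbb Z^2\times\{0,1\}$. We write $\mathtt E,\mathtt W,\mathtt N,\mathtt S,\mathtt U,\mathtt D$ for the directions $+x,-x,+y,-y,+z,-z$. A word in these letters describes a path.

### Pointer systems

We specify tile sets in the following way. Each non-seed type $a$ has an *entry direction* $d(a)$. A type may have one *pointer* in each direction $e\ne-d(a)$, to a type $b$ with $d(b)=e$. The seed may have pointers in any direction.

The face $-d(a)$ of $a$, its *input face*, carries the glue "$a$". A face with a pointer to $b$ carries the glue "$b$". All other faces are null. Thus the only type that can bind to a pointer is its target.

**Lemma 4.** Let $\alpha$ be a finite placement of tiles of a pointer system, with a spanning tree rooted at the seed. Suppose that:

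1. every non-root tile is faced by a pointer of its parent, and has the target type of that pointer;
2. every pointer of every tile faces a child or an ancestor of that tile.

Then the system is directed, and its terminal assembly is $\alpha$.

*Proof.* Consider the restriction of $\alpha$ to a nonempty set closed under taking ancestors. All input faces are covered, and so are all pointers that face ancestors. The exposed non-null faces are therefore exactly the pointers to missing children. At each of them, the child can attach and no other type can bind. By induction, every producible assembly is such a restriction. It is terminal exactly when it equals $\alpha$. ∎

### Blocks, cells and sleeves

Let $k\ge1$ be an absolute constant, fixed in Section 6. Put $R=2k+1$ and $B=3(2R+1)$. Partition the two layers into *cells* of size $B\times B\times2$, indexed by $\mathbb Z^2$. Each cell consists of nine *blocks* of size $(2R+1)\times(2R+1)\times2$.

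A *piece* in a cell or block is a path of the following form. It starts at the midpoint of one side, in either layer, and runs straight to the centre. There it may change layer. It then runs straight to the midpoint of a different side. A piece that changes layer is a *ramp*. A piece in a cell meets three blocks, none of them a corner block, and forms a piece in each.

The *sleeve* of a piece in a block consists of all other sites of that block whose horizontal $\ell_\infty$-distance from the piece is at most 1.

**Lemma 5.** Given a piece in a block and two distinct corners of the block in layer 0, there is a simple path in the block between these corners that contains the whole sleeve and avoids the piece.

*Proof.* Write the block as $[-R,R]^2\times\{0,1\}$. The sleeve consists of a *core*, lying over $[-1,1]^2$, and two *arms*.

A cross-section of an arm is a path of five sites arching around the piece. Its two ends lie beside the piece, in the same layer as the piece. So an arm is an $(R-1)\times5$ grid graph, with two inner and two outer corners.

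Either inner corner can be joined to either outer corner by a Hamiltonian path of the arm. Snaking along the five long lines ends on the opposite side. Snaking along the cross-sections ends on the same side, since $R-1$ is even.

To cover the core, we may assume by symmetry that the piece enters from the west in layer 0 and leaves east or north. Starting from $(-1,1,0)$, the following paths visit each site of the core once.

| Piece leaves | Path | Last site |
|---|---|---|
| east, layer 0 | `USSDEUNNDEUSSD` | $(1,-1,0)$ |
| north, layer 0 | `USENESSWWDEENN` | $(1,1,0)$ |
| east, layer 1 | `USSDEUEDNNWUE` | $(1,1,1)$ |
| north, layer 1 | `EEUSDSUWDWUNN` | $(-1,1,1)$ |

In each case the first site is adjacent to an inner corner of one arm, and the last site to an inner corner of the other. Hence the sleeve has a Hamiltonian path from any outer corner of one arm to any outer corner of the other.

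Finally, consider the boundary cycle of $[-R,R]^2$. Each arm covers three consecutive points of it. What remains is two arcs, each running from one arm to the other. Join the two given corners to different arms along disjoint subarcs. If they lie on the same arc, send them away from each other. At the start of each subarc, change layer if necessary, so as to arrive at an outer corner of the arm. Join the two arrival sites by the Hamiltonian path of the sleeve. ∎

### Circuits

A *circuit* is a simple cycle of side-adjacent cells, with the following additional structure. Its *gate* is the eastmost cell of its top row. The cycle is oriented to leave the gate westward and to return from the south.

Every cell other than the gate carries a piece joining the sides it shares with its predecessor and successor. Consecutive pieces meet in the same layer. The first piece starts in layer 0. The last piece is a straight ramp that heads north and descends to layer 0.

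The union of the pieces is a path, the *tunnel*. By the definition of a sleeve:

> **(T)** Within the two layers, every neighbour of a tunnel site is its predecessor, its successor, or a sleeve site.

Here the predecessor of the first site and the successor of the last site are the layer-0 midpoints of the west and south sides of the gate.

## 4. A memory with three permutation entries per tile type

### The memory tiles

A *class* is a pair $(z,d)$ consisting of a layer and a direction in which a site of that layer can be entered. There are ten classes: eight with $d$ horizontal, together with $(1,\mathtt U)$ and $(0,\mathtt D)$.

Each class has four *exits*, namely the directions $e\ne-d$ that stay within the two layers. An exit is *straight* if $e=d$, and a *bend* otherwise. There are $8\cdot3+2\cdot4=32$ bends $(z,d,e)$.

Let $m\ge2$. Assign a permutation $\pi_{z,d,e}$ of $\{0,\dots,m-1\}$ to each bend, subject only to
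$$\pi_{1,\mathtt U,\mathtt E}=\pi_{0,\mathtt D,\mathtt E}=\mathrm{id}.\tag{1}$$
The other 30 permutations are arbitrary.

There is one *memory type* for each class $(z,d)$ and each of the following labels. Its entry direction is $d$.

- *Numbers* $a$ with $-B<a<m+B$.
- *Tickets* $(j,r)$ with $1\le j\le30$ and $0\le r<B$.
- *Answers* $\langle r\rangle$ with $r\in\{0,\dots,B-1,\infty\}$.

The pointer at exit $e$ leads to the class obtained by moving in direction $e$. The new label is given by this table.

| Label | Straight exit | Bend $(z,d,e)$ |
|---|---|---|
| $(j,r)$, $j>1$ | $(j,r)$ | $(j-1,r)$ |
| $(1,r)$ | $(1,r)$ | the number $-r$ |
| $a<0$ | $a+1$ | no pointer |
| $0\le a<m$ | $a+1$ | $\pi_{z,d,e}(a)$ |
| $m\le a<m+B-1$ | $a+1$ | $\langle a-m\rangle$ |
| $a=m+B-1$ | $\langle\infty\rangle$ | $\langle B-1\rangle$ |
| $\langle r\rangle$ | $\langle r\rangle$ | $\langle r\rangle$ |

There is one exception. The downward pointer of a type labelled $\langle r\rangle$ leads to an *exit chain* for $r$. This is a sequence of $(B+1)/2$ new types, each with a single pointer, directed north. The last of them points to a controller tile, specified in Section 5.

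Altogether there are $10m+O(1)$ types.

### Queries

A *query* is a circuit together with a ticket. Put the type of class $(0,\mathtt W)$ with that ticket at the first tunnel site, and follow the pointers along the tunnel. The query is *valid* if all the required pointers exist and an exit chain is first entered at the descent in the last piece. That chain then fills the rest of the tunnel. Its index $r$ is the *answer* to the query.

By a *row* of a circuit we mean the word that lists, across the circuit's bounding rectangle, the content of each cell at one height: empty, gate, or a particular piece.

**Lemma 6.** There is an algorithm that, given $m$ and access to answers, recovers all the permutations in time polynomial in $m$. It asks only valid queries. Each of its circuits has width and height $O(m)$ and at most 21 distinct rows.

*Proof.* Consider a piece that is entered in layer $z$ with horizontal heading $d$, and left in layer $z'$ with horizontal heading $e\ne-d$. Assume $(z',e)\ne(z,d)$. Its bends act on $\{0,\dots,m-1\}$ by the permutation
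$$\Phi=\begin{cases}\pi_{z,d,e}&\text{if }z'=z,\\ \pi_{z',\nu,e}\circ\pi_{z,d,\nu}&\text{if }z'\ne z,\end{cases}$$
where $\nu$ is the vertical direction from $z$ to $z'$. We first show how to find each value $\Phi(i)$.

**The circuit.** Let $1\le u,v\le m$. We need a cycle that turns at a cell $c_0$ and then runs along straight segments to
$$c_1=c_0+ud,\qquad c_2=c_1+ve,\qquad c_3=c_2+(m+1)f,$$
where $f$ is horizontal and perpendicular to $e$.

Take the lattice points on the counterclockwise boundary of
$$\bigcup_{h=1}^4[-x_h,x_h]\times[-y_h,y_h],$$
where
$$x_1=1,\quad x_2=2<x_3<x_4,\qquad y_4=1<y_3<y_2,\quad y_1=y_2+3.$$
This cycle has 28 corners, and its gate is $(1,y_1)$.

In each quadrant, four consecutive edges join $(\pm x_2,\pm y_2)$ and $(\pm x_4,\pm y_4)$. Their lengths $y_2-y_3$, $x_3-x_2$, $y_3-y_4$, $x_4-x_3$ can be chosen freely. Their directions in the four quadrants are
$$\mathtt{SWSW},\qquad\mathtt{ESES},\qquad\mathtt{NENE},\qquad\mathtt{WNWN}.$$

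If $e\perp d$, three consecutive such edges have directions $d,e,d$. Give them lengths $u,v,m+1$. If $e=d$, take two consecutive such edges, the first with direction $d$. Give them lengths $u+v$ and $m+1$. Set the remaining free lengths to 1.

Use ramps only in the following cells:

- the first cell $(0,y_1)$, going up, if $z=1$;
- the cell $c_1$, if $z'\ne z$;
- the second-last cell $(1,y_1-2)$, going up, if $z'=0$;
- the last cell $(1,y_1-1)$, going down.

The width and height are $O(m)$. At most $8+3=11$ rows contain a horizontal edge or a ramp. Between two consecutive such rows, all rows are equal. So there are at most 21 distinct rows.

**The answer.** Given $0\le i<m$, write $i=uB-1-r$ with $1\le u\le m$ and $0\le r<B$. Use the ticket $(j,r)$, where $j\le30$ is the number of bends of the tunnel up to and including the one in $c_0$.

The tile one step after the centre of $c_0$ has label $-r$. Hence the tile arriving at the centre of $c_1$ has label $-r+uB-1=i$. The first tile after the bend or bends in $c_1$ has label $\Phi(i)$. Put
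$$a=\Phi(i)+vB-1.$$
There are three cases.

- If $m\le a<m+B$, the label at the centre of $c_2$ is $a$. The bend there changes it to $\langle a-m\rangle$.
- If $a\ge m+B$, the label at the centre of $c_2$ is already $\langle\infty\rangle$.
- If $a<m$, the label after the bend in $c_2$ lies in $\{0,\dots,m-1\}$. It is followed by $(m+1)B-1\ge m+B$ straight steps, so it becomes $\langle\infty\rangle$ by the centre of $c_3$.

In every case the answer label appears after the bends in $c_1$. The only later descent is in the last cell. So the query is valid.

Exactly one $v\in\{1,\dots,m\}$ gives $m\le a<m+B$. Try all $v$. The unique finite answer determines $a$, and hence $\Phi(i)$.

**Recovering the permutations.** The case $z'=z$ gives the 16 permutations of horizontal bends directly.

For each of the two vertical directions $\nu$, write $f_d=\pi_{z,d,\nu}$ and $g_e=\pi_{z',\nu,e}$. We know $g_e\circ f_d$ whenever $e\ne-d$. By (1), $g_{\mathtt E}=\mathrm{id}$, so we know $f_{\mathtt E},f_{\mathtt N},f_{\mathtt S}$. From $f_{\mathtt E}$ we get $g_{\mathtt N}$ and $g_{\mathtt S}$. From $f_{\mathtt N}$ we get $g_{\mathtt W}$. From $g_{\mathtt N}$ we get $f_{\mathtt W}$.

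This uses $O(m^2)$ queries and polynomial time. ∎

## 5. A controller that walks a spiral

### The spiral

For $s\ge1$, *round $s$* consists of four straight *legs* of cells. They join the successive *turning cells*
$$(-s+1,s),\quad(s,s),\quad(s,-s),\quad(-s,-s),\quad(-s,s+1).$$
A leg includes both of its turning cells. Its other cells are *inner cells*. The first leg, which heads east, is the *top leg*. The following property is immediate from the coordinates.

> The left-hand neighbours of the cells of a leg of round $s$ are exactly the inner cells of the corresponding leg of round $s+1$.

We stop in some round $L\geq 2$ at the cell $(-L,L)$. At that point the walk has visited each cell of $[-L,L]^2$ once, except for $(0,0)$.

### Controllers

A *controller* is a deterministic finite automaton whose run follows this walk and obeys the rules below.

1. In rounds $s<L$, each cell of each leg writes a $k$-bit message into its left-hand neighbour. A turning cell does this once for each such leg that contains it.
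2. In rounds $s\ge2$, the controller reads the message in each inner cell.
3. Its state on entering a cell determines its heading, whether the cell is a turning cell, and whether the legs through the cell belong to round 1, to round $L$, or to neither. This state and the message read determine the messages written and the next state, or the decision to stop.
4. It may make valid queries. Their circuits are pairwise disjoint and consist of inner cells of top legs. The state on entering a cell determines which piece, if any, is laid there. It also determines whether the cell is a gate and, if so, the ticket.
5. At a gate, before the message in that cell is read, the state is replaced by a special state that depends only on the answer.

Rule 5 is needed because memory tiles cannot carry the controller's state. Note that the gate is the last cell of its circuit to be visited.

**Lemma 7.** Suppose a controller with $q$ states uses the memory of Section 4 and stops in round $L$. Then, for each $0\le\rho<2B$,
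$$K^+\big((2L+1)B+\rho\big)\le10m+O(q).$$

*Proof.* We construct one simple path, the *spine*, which follows the run and passes through every tunnel. We then attach trees that fill all remaining sites. We describe cells entered heading east. The other cases are rotations. The spine enters such a cell at its northwest corner, in layer 0.

**Inner cells.** Number the blocks as follows, with north at the top:
$$\begin{matrix}1&2&3\\4&5&6\\7&8&9\end{matrix}$$
The spine crosses them in the order below, between the indicated layer-0 corners.

| Block | 1 | 4 | 7 | 8 | 9 | 6 | 5 | 2 | 3 |
|---|---|---|---|---|---|---|---|---|---|
| From | NW | NW | NW | SW | SW | SE | SE | SW | NW |
| To | SW | SW | SE | SE | NE | SW | NW | NE | NE |

Each exit is adjacent to the next entry, and the last exit is adjacent to the entry of the next cell.

In a block that contains a piece, use the path of Lemma 5. Reading takes place in block 9 and writing in block 3. Neither ever contains a piece. In a block with no task, use a fixed simple path in layer 0.

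**Messages.** The writer's block 3 lies directly south of the reader's block 9. Choose coordinates in which the north row of the former is $y=-1$, the south row of the latter is $y=0$, and both have $0\le x\le 4k+2$.

The writer runs east along $y=-1$ in layer 0. The reader later runs east along $y=0$ in layer 0, and then north along the east side of its block. For bit $i\in\{0,\dots,k-1\}$, put $x=4i+1$. Between abscissas $x$ and $x+3$, the two paths are as follows.

| Bit | Writer, from $(x,-1,0)$ | Reader, from $(x,0,0)$ |
|---|---|---|
| 0 | `ENESE` | `UEEED` |
| 1 | `UNEEESD` | `EEE` |

The reader's tile at $(x,0,0)$ is a *fork*. It has an upward pointer, whose target records bit 0, and an eastward pointer, whose target records bit 1. The writer occupies the site faced by the wrong pointer and leaves the correct path free.

For either bit, the two paths are disjoint. Together they fill $\{x,\dots,x+3\}\times\{0\}\times\{0,1\}$.

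**Turning cells.** The spine runs along the north side to the northeast corner, writing in block 3 if required. It then repeats this run rotated clockwise by $90^\circ$. It ends at the southeast corner, adjacent to the entry of the next cell. In the initial cell $(0,1)$ there is only an eastward run, and its first tile is the seed.

**Gates.** The spine runs down the west side of the cell to its midpoint and steps west into the tunnel. It follows the whole tunnel, using the memory tiles and exit chain given by the query. It re-enters the gate at the midpoint of the south side and runs east to the southeast corner of block 8. It then continues through blocks 9, 6, 5, 2, 3 as usual.

All sleeves of the circuit occur on the spine before the tunnel does, because the gate is visited last.

**Filling.** The target slab consists of the cells $[-L,L]^2$ and a margin of width $\rho$ on the east and south. Call its sites outside the spine *spare*. Partition the slab into connected *territories* as follows.

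- Each turning cell is a territory, and so is each block of an inner cell.
- In a gate, merge blocks 4 and 7.
- Add the cell $(0,0)$ to the territory of $(0,1)$.
- Along the east and south legs of round $L$, add the margin strip beside each cell to its block 3, or to the whole cell if it is a turning cell. Add the corner of the margin to the cell $(L,-L)$.

We attach each component of spare sites in a territory, by a fixed spanning tree, to an adjacent non-tunnel spine site in that territory.

First consider a territory that is not a reading block. It is connected and meets the spine, and by (T) no spare site is adjacent to a tunnel site. So each component has a suitable neighbour. The geometry of the territory is determined by the controller's state and by the bits read before the territory is entered.

In a reading block, the spare set does not depend on the message. It is connected: it contains all layer-1 sites outside the south row, and every other spare site is adjacent to one of these. Attach it above the last spine site of the block.

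**Tile types.** The type of a non-tunnel spine tile records three things:

- the state in which the current cell was entered, replaced by the answer state after a tunnel;
- the bits read so far in that cell;
- the tile's position relative to that cell.

The protruding tiles of a writer count as belonging to the writer's cell. A filler tile records the same state and bits as the spine tile from which its tree grows, together with its own relative position.

By the construction, these data determine the tile's entry direction and the types of its children. The only exception is a fork, which gets both pointers described above. At a gate, the state determines the first memory tile. The last tile of an exit chain points to the tile at the south midpoint with the corresponding answer state. Types that never occur in the run may be completed arbitrarily.

Since $k$ and $B$ are constants, this adds $O(q)$ types to the memory.

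**Directedness.** The spine and the filler trees form a spanning tree of the slab. It satisfies condition 1 of Lemma 4. A pointer that does not face a child is of one of two kinds.

- It is the wrong pointer of a fork. It then faces a writer's tile, which is earlier on the spine.
- It is an unused pointer of a memory tile. It stays within the two layers and does not face the predecessor. By (T) it faces a sleeve tile, which is earlier on the spine.

In both cases it faces an ancestor. Lemma 4 completes the proof. ∎

## 6. Programming the controller

**Proposition 8.** Fix a one-tape Turing machine $\mathcal U$, and let $N$ be sufficiently large. Suppose $\mathcal U$ outputs $N$ within $\sqrt N$ steps on a binary input $p$ with $|p|\le2\log N$. Let $m\ge2$ be least such that $(m!)^{30}\ge2^{|p|+1}$. Then
$$K^+(N)\le10m+O(\log m).$$

*Proof.* Write $N=(2L+1)B+\rho$ with $0\le\rho<2B$. The integer with binary expansion $1p$ is less than $(m!)^{30}$. Write it with 30 digits in base $m!$, and encode each digit as the permutation with that lexicographic rank. Store these permutations in the memory. Decoding takes time polynomial in $m$, and $m=O(\log N)$.

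**An oracle machine.** Let $\mathcal M$ be a one-tape machine that does the following.

1. It writes $m$ in binary, using $O(\log m)$ states.
2. It runs the algorithm of Lemma 6 and decodes $p$.
3. It runs $\mathcal U$ on $p$ to obtain $N$.
4. It halts with only $L-2$ on its tape, in binary, with the least significant bit westmost.

Steps 2–4 need $O(1)$ states. The tape squares are numbered $0,1,2,\dots$ from east to west, and the head starts on square 0.

The tape has a work track over $\{0,1,\text{blank}\}$, 21 *row tracks*, and a *schedule track*. To ask a query, $\mathcal M$ writes the distinct rows of the circuit on the row tracks, aligned with one another. On the schedule track it lists, from west to east, the track numbers of the circuit's rows from bottom to top. It then enters a query state that names the ticket. It resumes, with its tape and head unchanged, in a state that depends only on the answer. Anything else it needs to remember is kept on the work track.

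Simulating the fixed machine $\mathcal U$ on the work track costs a constant factor in time, apart from input and output conversion. So $\mathcal M$ runs for at most $\sqrt N(\log N)^{O(1)}$ steps.

**Messages.** A message consists of a tape symbol and four flags: *head*, *pebble*, *origin* and *end of leg*. This alphabet does not depend on $B$, $m$, $N$ or $\mathcal U$. Fix $k$ large enough to encode it. Thus the definition of $B$ from $k$ is not circular.

Round 1 is hard-coded. On each leg, the controller sets the end flag in the last message only. In the next round, reading this flag tells it that the following cell is a turning cell. This is enough to follow the spiral.

All computation takes place on top legs. Each top leg is one west-to-east pass over the messages of the previous top leg. Below, "column" means the first coordinate of a cell. New columns are blank, and information is copied unless stated otherwise. Round 1 puts the head and origin flags in column 0. The origin flag stays there.

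**Ordinary steps.** The controller holds the state of $\mathcal M$. After $\tau$ simulated steps, tape square $i$ is stored in column $\tau-i$.

One pass simulates one step. The new content of column $x$ depends only on the state of $\mathcal M$ and the old contents of columns $x-2,x-1,x$. The controller has seen all three before it writes in column $x$. It learns the next state of $\mathcal M$ when it passes the head.

The visited squares lie in columns $0,\dots,\tau$. After the top leg of round $s$ we have $\tau\le s-1$, so there is always room.

**Queries.** During a query the tape is copied without shifting. In the first pass, the controller puts the pebble on the first schedule entry and remembers that entry.

In each following pass, it lays the row stored on the remembered track. It also advances the pebble by one entry and remembers that entry for the next pass. The item stored in column $x$ is laid in column $x+1$. Thus each piece, and the gate, is known on entering its cell, as rule 4 requires. These cells are inner cells, and successive rows are laid in successive rounds. So the required circuit is built.

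At the gate, the controller uses the ticket named by the query state. Afterwards it knows only the answer, and this suffices. It copies the rest of the current top leg, erases any pebble in the next pass, and resumes $\mathcal M$ in the corresponding answer state.

Each query takes $O(m)$ rounds. Different queries use different rounds, so their circuits are disjoint.

**Stopping in round $L$.** Let $s_0$ be the first round after $\mathcal M$ halts. Then $s_0\le\sqrt N(\log N)^{O(1)}$, whereas $L=\Theta(N)$. Hence $L\ge2s_0$ for large $N$.

In round $s_0$, the controller puts the pebble in the first column of the top leg, which is column $1-s_0$. In each later round it does two things.

- It moves the pebble one column east, unless the pebble is already at the origin.
- It subtracts 2 from the number on the tape if the pebble moved, and 1 otherwise.

One pass suffices, since a moving pebble is met before the number, and the number is met least significant bit first.

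The pebble moves exactly $s_0-1$ times. After round $s\ge2s_0-1$, the total subtracted is therefore
$$(s-s_0)+(s_0-1)=s-1.$$
The number starts at $L-2$, so it first reaches zero in round $L-1$. The controller detects this during that pass and makes the next round its last. It stops on reading the end flag on the fourth leg of that round, at $(-L,L)$.

The controller stores one state of $\mathcal M$ and a bounded amount of other information. It therefore has $O(\log m)$ states. Apply Lemma 7. ∎

## 7. Proofs of the theorems

**Proof of Theorem 1(a).** Put $n=\log N$ and $\lambda=\log n-\log\log n$. Apply Proposition 8 with $\mathcal U$ the identity machine and $p$ the binary expansion of $N$, so that $|p|\le n+1$. Let
$$m_0=\left\lceil\frac{n}{30(\lambda-6.5)}\right\rceil.$$
Then $\log m_0=\lambda-\log30+o(1)$. We have $m_0!\ge(m_0/\mathrm e)^{m_0}$ and $\log(30\mathrm e)<6.4$. Hence, for large $n$,
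$$30\log(m_0!)\ \ge\ n\,\frac{\lambda-6.4}{\lambda-6.5}\ \ge\ n+2.$$
So $m\le m_0$, and for large $N$,
$$K^+(N)\le\frac{n}{3(\lambda-6.5)}+O(\log n)\le\frac{n}{3(\lambda-7)}=F_{-7}(N).\qquad∎$$

**Proof of Theorem 1(b).** Put $n=\log X$, $\lambda=\log n-\log\log n$ and $t=\lfloor F_3(X)\rfloor$. Then $\log t=\lambda-\log3+o(1)$. Note that $13/3-\log3<2.75$. By Lemma 3, for large $X$ the logarithm of the number of $N$ with $K^-(N)\le t$ is at most
$$3t\log t+13t+O(\log t)\ \le\ n\,\frac{\lambda+2.8}{\lambda+3}\ \le\ n-\frac{n}{5\log n}.$$
The function $F_3$ is eventually increasing. So, with $O(1)$ exceptions, every $N\le X$ with $K^-(N)\le F_3(N)$ is among those counted. ∎

**Proof of Theorem 2.** The first inequality follows from Lemma 3.

For the second, take a program $p$ of length $C^*(N)\le\log N+O(1)$ that outputs $N$ within $\sqrt N$ steps. Let $m$ be as in Proposition 8. Minimality gives $30\log((m-1)!)\le|p|+1$, so
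$$30m\log m\le|p|+O(m).$$
By Proposition 8, $t\le h$ for some $h=10m+O(\log m)$. This $h$ satisfies $3h\log h\le|p|+ch$ for a constant $c$.

If $3\log t\le c$, the claim is immediate. Otherwise
$$t(3\log t-c)\le h(3\log h-c)\le|p|=C^*(N).\qquad∎$$

## References

1. L. Adleman, Q. Cheng, A. Goel, M.-D. Huang. Running time and program size for self-assembled squares. STOC 2001.
2. A. M. Ben-Amram, H. Petersen. Improved bounds for functions related to busy beavers. *Theory of Computing Systems* 35 (2002).
3. G. J. Chaitin. On the length of programs for computing finite binary sequences. *Journal of the ACM* 13 (1966).
4. M. Cook, Y. Fu, R. Schweller. Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D. SODA 2011. arXiv:0912.0027.
5. D. Doty. Randomized self-assembly for exact shapes. *SIAM Journal on Computing* 39 (2010). arXiv:0901.1849.
6. D. Furcy, S. Micka, S. M. Summers. Optimal program-size complexity for self-assembly at temperature 1 in 3D. arXiv:1411.1122. Journal version in *Algorithmica*, doi:10.1007/s00453-016-0147-6.
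7. D. Furcy, S. M. Summers. Optimal self-assembly of finite shapes at temperature 1 in 3D. arXiv:1507.06365.
8. D. Furcy, S. M. Summers, L. Withers. Improved lower and upper bounds on the tile complexity of uniquely self-assembling a thin rectangle non-cooperatively in 3D. DNA 27, 2021. arXiv:2007.11093.
9. P. W. K. Rothemund, E. Winfree. The program-size complexity of self-assembled squares. STOC 2000.
10. D. Soloveichik, E. Winfree. Complexity of self-assembled shapes. *SIAM Journal on Computing* 36 (2007).
11. Huge squares, hot tiles, tiny logs: $N\times N$ squares from $O(\log^*N)$ tile types in the high-temperature two-handed assembly model. arXiv:2612.04664 (2026).
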